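\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title[A short proof of GOE fluctuations in ASMs]{A short proof of GOE fluctuations for the maximum of the top path in alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alternating sign matrices encode the states of the six-vertex model with domain wall boundary conditions. Ayyer, Chhita and Johansson proved that the maximum of the top path of a uniformly random alternating sign matrix has GOE Tracy--Widom fluctuations. We give a short proof of their theorem. As in their argument, Zeilberger's theorem transfers the problem to totally symmetric self-complementary plane partitions. We then write the square of the distribution function as a determinant with a scalar kernel. The kernel is built from integrals of powers of one cubic polynomial, and it is verified by permuting the roots of this cubic. No inverse Kasteleyn matrix, Pfaffian point process or hypergeometric summation is needed.
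\end{abstract}

\maketitle

\section{Introduction}

With domain wall boundary conditions, a typical state of the six-vertex model is frozen near the four corners of the square. At the free-fermion point the model reduces to domino tilings of the Aztec diamond, where the boundary of a frozen corner is described by the Airy process \cite{Joh05}. When the six weights are equal, one obtains instead the uniform measure on \emph{alternating sign matrices} (ASMs), which is not free-fermionic. For this measure, the arctic curve was predicted by Colomo and Pronko \cite{CP10} and established by Aggarwal \cite{Agg20}, and the fluctuations at the tangency points were found by Gorin \cite{Gor14}.

Away from the tangency points, the first fluctuation result is due to Ayyer, Chhita and Johansson \cite{ACJ}. They showed that the maximum of the path bounding a frozen corner has a GOE Tracy--Widom limit. Their proof passes to \emph{totally symmetric self-complementary plane partitions} (TSSCPPs) through Zeilberger's theorem on gog and magog trapezoids \cite{Zei96}. It then takes the inverse Kasteleyn matrix of the TSSCPP graph from a separate paper \cite{AC}, extracts a Pfaffian point process, and analyzes the resulting $2\times2$ matrix kernel by steepest descent.

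More is now known about the frozen boundary. Li \cite{Li26} proved a determinant formula conjectured in \cite{CP25}, which gives GUE fluctuations on the diagonal. Liao \cite{Liao26} proved convergence to the Airy line ensemble, and Liao and Zhang \cite{LZ26} obtained this for a range of six-vertex weights. Together with a localization of the maximizer and Johansson's identity for the Airy process minus a parabola \cite{Joh03}, such results offer another route to the GOE limit. That route is a long one, since it goes through Gibbs resampling and the convergence of a whole line ensemble.

In this paper we keep the first step of \cite{ACJ}, the use of Zeilberger's enumerative theorem, and replace everything after it, including the input from \cite{AC}. The starting point is that the \emph{square} of the relevant number of TSSCPPs is the Gram determinant of a bilinear form on polynomials in $z+z^2$. We construct biorthogonal polynomials for this form from the integrals of
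\[
\bigl(t(1+t)(z-t)\bigr)^m
\]
between the roots $-1,0,z$. Orthogonality comes from two affine substitutions in $t$, and the normalization is forced by a quadratic equation, so that no sum or integral has to be evaluated. Even the product formula for the number of ASMs is not used. The same integrals give the asymptotics by Laplace's method.

Several ingredients have a history. The lattice paths for TSSCPPs go back to Doran \cite{Dor93} and Stembridge \cite{Ste90}. A parity-free determinant for the square of a sum of minors appears in work of Byun \cite{Byun25}. Turning a ratio of Gram determinants into a Fredholm determinant is the method of Tracy and Widom \cite{TW98}. Our integrals are the classical Euler integrals for Pad\'e approximants of the binomial function, and a related three-term symmetry underlies Stroganov's refined enumeration of ASMs \cite{Str06}. A product of two hypergeometric polynomials similar to ours occurs in Casper's formula for an eigenvector of the Pascal matrix \cite{Cas25}.

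Section~\ref{sec:form} states the theorem and gives the plan of the proof.

\section{Formulation and the main result}\label{sec:form}

\subsection{The top path of an ASM}

An ASM of order $N$ is an $N\times N$ matrix $(a_{i,j})$ over $\{0,1,-1\}$ such that, in every row and column, the nonzero entries alternate in sign and add up to $1$. Throughout, $N=n+1\ge3$, and $\PP$ denotes the uniform measure on the objects under discussion.

Following \cite{ACJ}, assign to an ASM the heights
\[
c_{i,j}=n-\sum_{i'\le i,\ j'\le N-j}a_{i',j'},\qquad 1\le i,j\le n.
\]
The \emph{top path} $T_n$ is the level line separating the cells with $c_{i,j}=n$ from the others. It is recorded in coordinates in which the upper right side of the cell $(i,j)$ has height $j-i$. Hence
\begin{equation}\label{eq:max}
\max T_n=\max\{j-i: c_{i,j}<n\}=N-\min\{i+j: a_{i,j}\ne0\}.
\end{equation}
The second equality holds because a nonzero entry with $i+j$ minimal is the only nonzero entry in the rectangle $[1,i]\times[1,j]$. Thus $\max T_n$ measures the largest triangle of zeros in a corner of the ASM.

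\subsection{The GOE Tracy--Widom distribution}

Let $F_1$ be the GOE Tracy--Widom distribution function \cite{TW96}. We use the standard formula for its square, due to Forrester \cite{For00} and recalled in \cite[Section 1]{FS05}. With
\begin{equation}\label{eq:K}
K(x,y)=\int_0^\infty \Ai(x+\lambda)\Ai(y+\lambda)\,\dd\lambda
+\Ai(x)\Bigl(1-\int_y^\infty\Ai(\lambda)\,\dd\lambda\Bigr),
\end{equation}
it says that $F_1(s)^2$ is the Fredholm determinant of $K$ on $(s,\infty)$:
\begin{equation}\label{eq:F1}
F_1(s)^2=\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{(s,\infty)^j}
\det\bigl(K(x_a,x_b)\bigr)_{a,b=1}^j\,\dd x_1\cdots\dd x_j .
\end{equation}

\subsection{Statement of the main result}

Put $\alpha=2-\sqrt3$ and $c_0=1/(2\cdot3^{1/6})$.

\begin{thm}[Ayyer--Chhita--Johansson]\label{thm:main}
For every $s\in\mathbb{R}$,
\[
\lim_{n\to\infty}\PP\left[\frac{\max T_n-(1-\alpha)n}{c_0n^{1/3}}\le s\right]=F_1(s).
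\]
\end{thm}

Section~\ref{sec:comp} reduces this to Theorem~\ref{thm:paths}, a statement about non-intersecting paths. In Section~\ref{sec:asy} we state a determinant formula, Proposition~\ref{prop:det}, and deduce Theorem~\ref{thm:paths} from it. The formula is proved in Section~\ref{sec:der}. Apart from textbook facts, the only results we quote are \eqref{eq:F1}, Zeilberger's theorem and Okada's formula for a sum of minors.

\section{ASMs and TSSCPPs}\label{sec:comp}

\subsection{Gog and magog trapezoids}

Consider arrays $(d_{i,j})_{1\le j\le i\le N}$ of positive integers with $d_{i+1,j}\le d_{i,j}\le d_{i+1,j+1}$. Such an array is a \emph{gog triangle} if its rows increase strictly and $d_{N,j}=j$ for all $j$. It is a \emph{magog triangle} if $d_{i,i}\le i$ for all $i$. Listing in row $i$ the columns $j$ with $a_{1,j}+\dots+a_{i,j}=1$ gives the usual bijection from ASMs to gog triangles. Magog triangles encode TSSCPPs \cite{MRR86}.

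We state Zeilberger's theorem as in \cite{BC}, where a trapezoid is completed to a triangle by the smallest possible entries.

\begin{thm}[{\cite[Lemma 1]{Zei96}}]\label{thm:zeil}
For $1\le k\le N$, there are as many gog triangles with $d_{i,j}=j$ whenever $i-j\ge k$ as there are magog triangles with $d_{i,j}=1$ whenever $i-j\ge k$.
\end{thm}

For $k=N$ the conditions are empty. The statement also holds for $k=0$, when both numbers are $1$.

\subsection{The random variable $R_N$}

Consider $N$ paths on $\mathbb{Z}$, labelled $0,\dots,N-1$. Path $\ell$ starts at position $\ell$ at time $N-\ell$, and takes steps $0$ or $1$ until time $N$. Choose such a family uniformly among those in which no two paths meet, and let $R_N$ be the largest final position. Each path starts below all older ones, and two paths cannot change order without meeting. So the final positions increase with the label, and $R_N$ is the endpoint of path $N-1$.

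\begin{prop}\label{prop:law}
The variables $\max T_n$ and $R_N-N$ have the same law.
\end{prop}

\begin{proof}
The gog condition in Theorem~\ref{thm:zeil} says that $a_{1,j}+\dots+a_{i,j}=1$ for $i\ge j+k$, or equivalently that $a_{i,j}=0$ for $i>j+k$. Reversing the order of the rows turns this into $a_{i,j}=0$ for $i+j\le N-k$. By \eqref{eq:max}, this is the event $\max T_n<k$.

For a magog triangle, let $\mu_c(i)=\#\{j:d_{i,j}>c\}$ for $c\ge1$. Then $\mu(i)$ is the conjugate of the partition with parts $d_{i,j}-1$. Interlacing of the rows is equivalent to $\mu_c(i+1)-\mu_c(i)\in\{0,1\}$ for all $c$, and $d_{i,i}\le i$ is equivalent to $\mu_c(i)=0$ for $c\ge i$. Therefore, placing path $N-c$ at position $N-c+\mu_c(i)$ at each time $i\ge c$ is a bijection onto the non-intersecting families. The magog condition in Theorem~\ref{thm:zeil} says that $\mu_1(i)\le k$ for all $i$, which is the event $R_N-N<k$. Now apply that theorem for $0\le k\le N$.
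\end{proof}

\begin{thm}\label{thm:paths}
If $L=L_N$ are integers with $(L-\sqrt3N)/(c_0N^{1/3})\to s\in\mathbb{R}$, then $\PP[R_N<L]\to F_1(s)$.
\end{thm}

Since $2-\alpha=\sqrt3$, Theorem~\ref{thm:main} follows from Proposition~\ref{prop:law} and Theorem~\ref{thm:paths} with $L=N+1+\lfloor(1-\alpha)n+sc_0n^{1/3}\rfloor$.

\section{GOE fluctuations for TSSCPPs}\label{sec:asy}

From now on $u=u(z)=z+z^2$, and $P[r]$ is the coefficient of $z^r$ in the expansion of $P$ at $z=0$. The positive constants $C,c$ may change from line to line.

\subsection{A determinant formula}

Let $f_z(t)=t(1+t)(z-t)$, and for $m\ge0$ define
\[
I_m(z)=\int_0^zf_z(t)^m\,\dd t,\qquad
J_m(z)=\int_{-1}^zf_z(t)^m\,\dd t,\qquad
W_m=\frac{I_mJ_{m+1}+I_{m+1}J_m}{u^{2m+2}}.
\]
As $f_1(t)=t-t^3$ is odd, $J_m(1)=(1+(-1)^m)I_m(1)$, and so
\begin{equation}\label{eq:W1}
W_m(1)=\frac{2I_m(1)I_{m+1}(1)}{2^{2m+2}}>0.
\end{equation}
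Set $g_{-1}=0$ and, for $m\ge 0$,
\begin{equation}\label{eq:g}
g_m(z)=\frac{3}{2(1+2z)}\,\frac{W_m(z)}{W_m(1)}+\frac{(-1)^m}{u},
\end{equation}
\[
p_m=g_m-g_{m-1},\qquad q_m=g_m+g_{m-1},\qquad \tilde q_m=\frac{1+z}{1-z}\,q_m .
\]

\begin{prop}\label{prop:det}
Each $g_m$ is a polynomial in $u$ of degree at most $m$, and $q_m(1)=1$. For $L\ge N$,
\[
\PP[R_N<L]^2=\det(\Id-K_N)_{L\le r,r'\le 2N-2},\qquad
K_N(r,r')=\sum_{m=0}^{N-1}p_m[r]\,\tilde q_m[r'].
\]
\end{prop}

The proof is in Section~\ref{sec:der}. For example, $g_0=1$, $g_1=\frac12u-1$ and $g_2=\frac27u^2-\frac47u+1$. For $N=3$ and $L=4$ the determinant is $1-\frac27\cdot\frac{12}7=(\frac57)^2$, and indeed five of the seven ASMs of order $3$ have $a_{1,1}=0$.

\subsection{Proof of Theorem~\ref{thm:paths}}

Let $\delta=1/(c_0N^{1/3})$, so that $N\delta^3=8\sqrt3$. The following estimate is proved in Section~\ref{sub:asy}.

\begin{prop}\label{prop:coef}
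Fix $x_0\in\mathbb{R}$. For large $N$ and all integers $m,r$ with $N/2\le m<N$ and $x:=\delta(r-\sqrt3m)\ge x_0$,
\[
|p_m[r]|\le C\delta^2e^{-x},\qquad |\tilde q_m[r]|\le C,
\]
where $C$ depends only on $x_0$. If moreover $m/N\to1$ and $x\to\xi\in\mathbb{R}$, then
\[
\delta^{-2}p_m[r]\to-\frac{\sqrt3}{2}\Ai'(\xi),\qquad
\tilde q_m[r]\to2\Bigl(1-\int_\xi^\infty\Ai\Bigr).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
For $x,y>s$ put $r(x)=L+\lfloor(x-s)/\delta\rfloor$ and $\widehat K_N(x,y)=\delta^{-1}K_N(r(x),r(y))$. Note that $p_m[r]=0$ for $r>2m$. By Proposition~\ref{prop:det}, $\PP[R_N<L]^2$ is therefore the series \eqref{eq:F1} with $\widehat K_N$ in place of $K$. Also, only $m\ge N/2$ contribute to $\widehat K_N$, because $L\ge N$ for large $N$.

With $m(\lambda)=N-1-\lfloor\lambda/(\sqrt3\delta)\rfloor$ we can write
\[
\widehat K_N(x,y)=\int_0^\infty \mathbf{1}_{m(\lambda)\ge N/2}\,
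\frac{p_{m(\lambda)}[r(x)]\;\tilde q_{m(\lambda)}[r(y)]}{\sqrt3\,\delta^2}\,\dd\lambda .
\]
Here $\delta(r(x)-\sqrt3m(\lambda))=x+\lambda+o(1)$, uniformly in $x$ and $\lambda$. By Proposition~\ref{prop:coef} the integrand is bounded by $Ce^{-x-\lambda}$. Hence $|\widehat K_N(x,y)|\le Ce^{-x}$, and
\[
\widehat K_N(x,y)\to-\int_0^\infty\Ai'(x+\lambda)\Bigl(1-\int_{y+\lambda}^\infty\Ai\Bigr)\dd\lambda=K(x,y),
\]
the last step being an integration by parts. Hadamard's inequality bounds the $j\times j$ determinant in the series by $C^jj^{j/2}e^{-x_1-\dots-x_j}$. Dominated convergence gives $\PP[R_N<L]^2\to F_1(s)^2$, and we take square roots.
\end{proof}

\subsection{Asymptotics}\label{sub:asy}

The critical points of $f_z$ and its critical values are
\begin{equation}\label{eq:crit}
t_\pm=\frac{z-1\pm\sqrt{1+u}}{3},\qquad
v_\pm=\frac{(z-1)(z+2)(2z+1)\pm2(1+u)^{3/2}}{27}.
\end{equation}
They satisfy $v_+v_-=-u^2/27$. For $u\ne0$ define
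\[
\Psi=-\frac{v_+}{v_-}=\frac{27v_+^2}{u^2},\qquad
\Lambda=\max\bigl(|\Psi|,|\Psi|^{-1}\bigr)=\frac{27\max|v_\pm|^2}{|u|^2}.
\]
The function $\Lambda$ is continuous, does not depend on the choice of square root, and satisfies $\Lambda(-1-z)=\Lambda(z)$. Near $z=1$ we take the principal square root, so that $\Psi$ is analytic there and $\Psi(1)=1$.

Since $t_\pm$ are critical points, $\frac{\dd}{\dd z}\log v_\pm=1/(z-t_\pm)=(2z+1\pm\sqrt{1+u})/u$. With $z=e^\zeta$ this gives
\begin{equation}\label{eq:dPsi}
\Bigl(\frac{\dd}{\dd\zeta}\log\Psi\Bigr)^2=\frac{4(1+u)}{(1+z)^2}=3+\tanh^2\frac\zeta2 .
\end{equation}
In particular, near $\zeta=0$,
\begin{equation}\label{eq:taylor}
\log\Psi(e^\zeta)=\sqrt3\,\zeta+\frac{\sqrt3}{72}\,\zeta^3+O(\zeta^5).
\end{equation}
These two coefficients are the source of the constants $\alpha$ and $c_0$.

\begin{lem}\label{lem:g}
\textup{(a)} There is a function $h$, analytic near $1$ and with $h(1)=1$, such that uniformly in a neighborhood of $1$,
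\[
2g_m=\Psi^m\bigl(h+O(1/m)\bigr)+O(1).
\]
\textup{(b)} For every $\eta>0$ and every compact set avoiding $0,-\frac12,-1$, there is $C$ such that $|g_m|\le Ce^{\eta m}\Lambda^m$ on this set for all $m$.
\end{lem}

\begin{proof}
(a) On $[0,1]$, the function $|f_1|$ has a unique maximum, at $t_+$, and it is nondegenerate. For $z$ near $1$, choose a local coordinate $y$ at $t_+$, depending analytically on $z$, in which $f_z=v_+e^{-y^2}$. Compute $I_m$ along a short arc $-y_0\le y\le y_0$, joined to $0$ and $z$ by segments. By continuity $|f_z|\le(1-c)|v_+|$ on these segments. Laplace's method gives, uniformly near $z=1$,
\[
I_m=m^{-1/2}v_+^m\bigl(k(z)+O(1/m)\bigr),
\]
with $k$ analytic and nonzero. The same argument on $[-1,0]$ gives $J_m-I_m=O(m^{-1/2}|v_-|^m)$. As $|v_+v_-|=|u|^2/27$, we get
\[
m\,27^m\,W_m=m\,27^m\,\frac{2I_mI_{m+1}}{u^{2m+2}}+O(1)
=\Psi^m\Bigl(\frac{2v_+k^2}{u^2}+O(1/m)\Bigr)+O(1).
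\]
At $z=1$ the term $O(1)$ vanishes, by \eqref{eq:W1}. Substituting into \eqref{eq:g} proves (a). We also see that $W_m(1)\ge c\,27^{-m}/m$ for $m\ge1$.

(b) Fix $z_0$ and $M>\max|v_\pm(z_0)|$. The set $\{t:|f_{z_0}(t)|<M\}$ is connected. Indeed, each component is simply connected by the maximum principle, so $f_{z_0}$ maps it onto the disc with degree one more than the number of critical points in it. The degrees add up to $3$, and the set contains both critical points, counted with multiplicity.

We can therefore join $0$ and $-1$ to $z_0$ by paths in this set. For $z$ near $z_0$, we still have $|f_z|<M$ on these paths and on the segment $[z_0,z]$. So $|I_m(z)|,|J_m(z)|\le CM^m$ near $z_0$. Now take $M$ close to $\max|v_\pm(z_0)|$, and use \eqref{eq:g}, the lower bound on $W_m(1)$, and compactness.
\end{proof}

\begin{lem}\label{lem:Lambda}
There are $c_1,C_1>0$ such that, for $0\le\rho\le1$ and $|\theta|<2\pi/3$,
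\[
0\le\log\Lambda(e^{\rho+\ii\theta})\le\rho\,\bigl(\sqrt3-c_1\theta^2+C_1\rho^2\bigr).
\]
\end{lem}

\begin{proof}
For $z=e^{\ii\theta}$, the two terms in the numerator of $v_\pm$, divided by $z^{3/2}$, are $2\ii\sin(\theta/2)(5+4\cos\theta)$ and $\pm2(1+2\cos\theta)^{3/2}$. One is imaginary and the other real, so $|\Psi|=1$ when $\rho=0$.

The function $D=|3+\tanh^2\frac{\rho+\ii\theta}{2}|^2$ is smooth on $[-1,1]\times[-\frac{2\pi}3,\frac{2\pi}3]$ and even in $\rho$. At $\rho=0$ it equals $(3-\tan^2\frac\theta2)^2\le9-\frac34\theta^2$. Hence $D\le9-\frac34\theta^2+C\rho^2$, and concavity of the fourth root gives $D^{1/4}\le\sqrt3-c_1\theta^2+C_1\rho^2$. By \eqref{eq:dPsi}, $\bigl|\partial_\rho\log|\Psi|\bigr|\le D^{1/4}$. Integrate in $\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coef}]
\emph{The contour.} Fix $\varepsilon\in(0,\frac13)$ with $C_1\varepsilon^2\le c_1/2$. Let $\theta_*\in(\frac\pi2,\frac{2\pi}3)$ solve $e^{\varepsilon\theta}\cos\theta=-\frac12$, and let $\Gamma_+$ be the arc
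\[
z=e^{\rho+\ii\theta},\qquad \rho=\max(\delta,\varepsilon|\theta|),\qquad |\theta|\le\theta_* .
\]
On this arc, Lemma~\ref{lem:Lambda} gives
\begin{equation}\label{eq:decay}
\log\Lambda(z)-\sqrt3\log|z|\le C_1\delta^3-\tfrac12c_1\varepsilon|\theta|^3 .
\end{equation}
For large $N$, the arc lies in $\re z\ge-\frac12$ and has conjugate endpoints on $\re z=-\frac12$. Together with its image under $z\mapsto-1-z$, it forms a positively oriented closed contour $\Gamma$ around $0$ and $1$. Since $q_m(1)=1$, the residue of $\tilde q_m$ at $1$ is $-2$, and so
\begin{equation}\label{eq:cauchy}
p_m[r]=\frac1{2\pi\ii}\oint_\Gamma p_m(z)z^{-r}\frac{\dd z}{z},\qquad
\tilde q_m[r]=2+\frac1{2\pi\ii}\oint_\Gamma\tilde q_m(z)z^{-r}\frac{\dd z}{z}.
\end{equation}
We have $|1+z|\ge|z|$ on $\Gamma_+$, so both $|z|$ and $|1+z|$ lie in $[e^\delta,4]$ on all of $\Gamma$. As $x\ge x_0$, it follows that
\begin{equation}\label{eq:zr}
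|z|^{-r}=|z|^{-\sqrt3m}|z|^{-x/\delta}\le e^{-x}\,|z|^{-\sqrt3m}\,|z|^{|x_0|/\delta}\qquad(z\in\Gamma).
\end{equation}
Fix a small $\theta_0>0$, and let $\Gamma_0$ be the part of $\Gamma_+$ where $|\theta|\le\theta_0$.

\emph{Away from $1$.} On $\Gamma\setminus\Gamma_0$ we have $\log\Lambda-\sqrt3\log|z|\le-c$ for large $N$. On $\Gamma_+\setminus\Gamma_0$ this is \eqref{eq:decay}. It carries over to the image of $\Gamma_+$, because $z\mapsto-1-z$ preserves $\Lambda$, does not decrease $|z|$ on $\Gamma_+$, and multiplies $|z|$ by at least $\frac32$ on $\Gamma_0$. Now use Lemma~\ref{lem:g}(b) with small $\eta$, together with \eqref{eq:zr} and $|z|^{|x_0|/\delta}=e^{O(N^{1/3})}$. They show that $\Gamma\setminus\Gamma_0$ contributes $O(e^{-cN}e^{-x})$ to each integral in \eqref{eq:cauchy}.

\emph{Near $1$.} Here $|\Psi|=1$ for $\rho=0$, and $\partial_\rho\log|\Psi|\ge1$ by \eqref{eq:taylor}. So $|\Psi|^m\ge e^{\delta m}$ on $\Gamma_0$, and the term $O(1)$ in Lemma~\ref{lem:g}(a) is absorbed by the other error term. Thus
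\[
2p_m=\Psi^m\bigl(h\,(1-\Psi^{-1})+O(\delta^3)\bigr),\qquad
2q_m=\Psi^m\bigl(h\,(1+\Psi^{-1})+O(\delta^3)\bigr).
\]
Put $z=e^{\delta w}$, so that $\dd z/z=\delta\,\dd w$. Then $w$ runs upwards over the part $|\im w|\le\theta_0/\delta$ of the fixed contour $\mathcal{C}=\{\re w=\max(1,\varepsilon|\im w|)\}$. By \eqref{eq:taylor}, the functions $\delta^{-1}p_m\Psi^{-m}$ and $\delta\,\tilde q_m\Psi^{-m}$ are $O(|w|)$ uniformly, and for fixed $w$ they tend to $\frac{\sqrt3}2w$ and $-2/w$ respectively. By \eqref{eq:decay} and \eqref{eq:zr},
\[
|\Psi^mz^{-r}|\le Ce^{-x}\exp\bigl(-c|\im w|^3+|x_0|\re w\bigr).
\]
Integrating over $\mathcal{C}$ proves both bounds.

If $m/N\to1$ and $x\to\xi$, then \eqref{eq:taylor} and $N\delta^3=8\sqrt3$ give $\Psi^mz^{-r}\to e^{w^3/3-\xi w}$. By dominated convergence,
\[
\delta^{-2}p_m[r]\to\frac{\sqrt3}{2}\int_{\mathcal{C}}w\,e^{w^3/3-\xi w}\frac{\dd w}{2\pi\ii},\qquad
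\tilde q_m[r]\to2-2\int_{\mathcal{C}}\frac{e^{w^3/3-\xi w}}{w}\frac{\dd w}{2\pi\ii}.
\]
These are the stated limits, since $\Ai(\xi)=\frac1{2\pi\ii}\int_{\mathcal{C}}e^{w^3/3-\xi w}\dd w$ and $\re w\ge1$ on $\mathcal{C}$.
\end{proof}

\section{Derivation of the determinant formula}\label{sec:der}

\subsection{Biorthogonal polynomials}

Let $V_m$ be the space of polynomials in $u$ of degree at most $m$, with $V_{-1}=0$. Equivalently, $V_m$ consists of the polynomials in $z$ of degree at most $2m$ that are invariant under $z\mapsto-1-z$. Arguments of functions always refer to $z$. For a polynomial $P$ and a rational function $Q$, let
\[
B(P,Q)=\sum_{r\ge0}P[r]\,\Bigl(\frac{1+z}{1-z}\,Q\Bigr)[r]
=\Res_{z=0}\,P(1/z)\,\frac{1+z}{1-z}\,Q(z)\,\frac{\dd z}{z}.
\]
If $Q$ is also a polynomial, then $B(P,Q)=\sum_{r,r'}P[r]\,(1+\sgn(r-r'))\,Q[r']$, and so
\begin{equation}\label{eq:sym}
B(P,Q)+B(Q,P)=2P(1)Q(1).
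\end{equation}
Moreover $\frac{1+z}{1-z}\cdot\frac1u=\sum_{r\ge-1}z^r$, and so
\begin{equation}\label{eq:1/u}
B(P,1/u)=P(1).
\end{equation}

\begin{lem}\label{lem:key}
We have $g_m\in V_m$ and $g_m(1)=\frac12(1+(-1)^m)$, and
\[
B(P,g_m)=(-1)^mP(1)\qquad\text{for all }P\in V_m.
\]
\end{lem}

\begin{proof}
\emph{Exchanging the roots $0$ and $-1$.} The formula
\[
I_m(z)=z^{2m+1}\int_0^1\bigl(y(1-y)(1+yz)\bigr)^m\dd y
\]
shows that $I_m$ is a polynomial of degree $3m+1$ divisible by $z^{2m+1}$. From $f_{-1-z}(-1-t)=-f_z(t)$ we get $J_m(z)=(-1)^{m+1}I_m(-1-z)$. Hence $uW_m$ is a polynomial of degree at most $2m+3$ which changes sign under $z\mapsto-1-z$. This means that $uW_m/(1+2z)\in V_{m+1}$. Its value at $z=0$ is a positive multiple of $J_{m+1}(0)=\int_{-1}^0(-t^2(1+t))^{m+1}\dd t$, which has sign $(-1)^{m+1}$. So there is $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
g:=\kappa\,\frac{W_m}{1+2z}+\frac{(-1)^m}{u}\in V_m .
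\end{equation}

\emph{Exchanging the roots $0$ and $z$.} Let $\sigma=-z/(1+z)$. Then $u(\sigma)=-u/(1+z)^3$ and $f_\sigma\bigl(\frac{t-z}{1+z}\bigr)=f_z(t)/(1+z)^3$, so that
\[
I_m(\sigma)=-\frac{I_m(z)}{(1+z)^{3m+1}},\qquad
J_m(\sigma)=\frac{J_m(z)-I_m(z)}{(1+z)^{3m+1}}.
\]
Substituting into the definition of $W_m$, we find
\begin{equation}\label{eq:three}
W_m(z)+\frac{W_m(\sigma)}{1+z}=\frac{2I_m(z)I_{m+1}(z)}{u^{2m+2}}=O(z^{2m+2})\qquad(z\to0).
\end{equation}
For $P\in V_m$, put
\[
H(z)=P(1/z)\,\frac{1+z}{(1-z)(1+2z)}=P(1/z)\,\frac{u(1/z)}{u(1/z)-2}.
\]
This function has a pole of order at most $2m$ at $0$, and $H(\sigma)=H(z)$ because $1/\sigma=-1-1/z$. A residue at $0$ is unchanged by the substitution $z\mapsto\sigma$, and $\dd\sigma/\sigma=\dd z/(z(1+z))$. Therefore \eqref{eq:three} gives
\[
2B\Bigl(P,\frac{W_m}{1+2z}\Bigr)=2\Res_{z=0}H\,W_m\frac{\dd z}{z}
=\Res_{z=0}H(z)\Bigl(W_m(z)+\frac{W_m(\sigma)}{1+z}\Bigr)\frac{\dd z}{z}=0.
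\]
With \eqref{eq:1/u}, this shows that $B(P,g)=(-1)^mP(1)$.

\emph{Normalization.} Take $P=g$. By \eqref{eq:sym}, $g(1)^2=B(g,g)=(-1)^mg(1)$, so $g(1)-\frac12(-1)^m=\pm\frac12$. By \eqref{eq:kappa} the left side is $\kappa W_m(1)/3$, which is positive by \eqref{eq:W1}. So it equals $\frac12$. This gives the value of $g(1)$, and shows that $\kappa=3/(2W_m(1))$, that is, $g=g_m$.
\end{proof}

\begin{lem}\label{lem:bi}
For all $k,m\ge0$ we have $q_m(1)=1$ and $B(p_k,q_m)=\mathbf{1}_{k=m}$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:key} gives $q_m(1)=1$ and $p_m(1)=(-1)^m$. For $P\in V_{m-1}$ it gives $B(P,q_m)=0$ and $B(P,p_m)=2(-1)^mP(1)$, and then $B(p_m,P)=0$ by \eqref{eq:sym}. This settles $k\ne m$. Finally, $p_m-q_m\in V_{m-1}$, so $B(p_m,q_m)=B(q_m,q_m)=q_m(1)^2=1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:det}}

Only the determinant formula remains to be shown. Let $Z_L$ be the number of non-intersecting families with $R_N<L$. There are $u^\ell[r]$ choices for path $\ell$ ending at $r$. By the Lindstr\"om--Gessel--Viennot lemma, $Z_L$ is the sum of the $N\times N$ minors of the matrix $M=(u^\ell[r])_{0\le\ell<N,\,0\le r<L}$.

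Let $S=MEM^{\mathsf T}$, where $E_{r,r'}=\sgn(r'-r)$, and let $b$ be the column of row sums of $M$. Okada's formula \cite[Theorem 3]{Oka89} (see also \cite{Ste90}) says, for any $N\times L$ matrix $M$ with $N\le L$, that the sum of its maximal minors is
\[
\mathrm{Pf}\,S\quad\text{for even }N,\qquad
\mathrm{Pf}\begin{pmatrix}S&b\\-b^{\mathsf T}&0\end{pmatrix}\quad\text{for odd }N.
\]
The squares of these Pfaffians are $\det S$ and $b^{\mathsf T}\mathrm{adj}(S)\,b$. The first vanishes for odd $N$. The second vanishes for even $N$, since $\mathrm{adj}(S)$ is then skew-symmetric. So in both cases (compare \cite[Theorem 2.4]{Byun25})
\[
Z_L^2=\det S+b^{\mathsf T}\mathrm{adj}(S)\,b=\det(S+bb^{\mathsf T}).
\]
After transposing, this reads $Z_L^2=\det\bigl(B_L(u^k,u^m)\bigr)_{0\le k,m<N}$, where
\[
B_L(P,Q)=\sum_{r,r'<L}P[r]\,(1+\sgn(r-r'))\,Q[r']
=B(P,Q)-\sum_{r\ge L}P[r]\Bigl(\frac{1+z}{1-z}\,Q\Bigr)[r].
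\]
The second equality holds because the terms with $r'>r$ vanish.

For $L\ge2N-1$ every family is counted, and $B_L=B$ on $V_{N-1}$. Thus, for any $L\ge N$, $\PP[R_N<L]^2$ is the ratio of the Gram determinants of $B_L$ and $B$ on $V_{N-1}$. This ratio does not depend on the bases used in the two arguments. By Lemma~\ref{lem:bi}, $(p_k)_{k<N}$ and $(q_m)_{m<N}$ are bases in which the Gram matrix of $B$ is the identity. Hence
\[
\PP[R_N<L]^2=\det\Bigl(\mathbf{1}_{k=m}-\sum_{r=L}^{2N-2}p_k[r]\,\tilde q_m[r]\Bigr)_{0\le k,m<N}.
\]
The identity $\det(\Id-XY)=\det(\Id-YX)$ and a transposition complete the proof. \qed

\begin{rem}
For $m\le2$, the coefficient of $u^{m-k}$ in $g_m$ is the number $p(m,k,0)$ from the inverse Kasteleyn matrix of \cite{AC}. This presumably holds for all $m$, in which case \eqref{eq:g} is a generating function for those numbers. The proof above does not use this.
\end{rem}

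\begin{thebibliography}{99}

\bibitem{Agg20} A. Aggarwal, \emph{Arctic boundaries of the ice model on three-bundle domains}, Invent. Math. 220 (2020).

\bibitem{AC} A. Ayyer and S. Chhita, \emph{Correlations in totally symmetric self-complementary plane partitions}, Trans. London Math. Soc. 8 (2021); arXiv:2012.12623.

\bibitem{ACJ} A. Ayyer, S. Chhita and K. Johansson, \emph{GOE fluctuations for the maximum of the top path in alternating sign matrices}, Duke Math. J. 172 (2023); arXiv:2109.02422.

\bibitem{BC} P. Biane and H. Cheballah, \emph{Gog and Magog triangles, and the Sch\"utzenberger involution}, S\'em. Lothar. Combin. 66 (2011/12), Art. B66d.

\bibitem{Byun25} S. H. Byun, \emph{A reflection principle for nonintersecting paths and lozenge tilings with free boundaries}, arXiv:2508.12135.

\bibitem{Cas25} W. R. Casper, \emph{Pascal's matrix, point counting on elliptic curves and prolate spheroidal functions}, arXiv:2508.08494.

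\bibitem{CP10} F. Colomo and A. G. Pronko, \emph{The limit shape of large alternating sign matrices}, SIAM J. Discrete Math. 24 (2010).

\bibitem{CP25} F. Colomo and A. G. Pronko, \emph{Frozen-corner enumeration of alternating sign matrices}, arXiv:2509.14006.

\bibitem{Dor93} W. F. Doran IV, \emph{A connection between alternating sign matrices and totally symmetric self-complementary plane partitions}, J. Combin. Theory Ser. A 64 (1993).

\bibitem{FS05} P. L. Ferrari and H. Spohn, \emph{A determinantal formula for the GOE Tracy--Widom distribution}, J. Phys. A 38 (2005); arXiv:math-ph/0505012.

\bibitem{For00} P. J. Forrester, \emph{Painlev\'e transcendent evaluation of the scaled distribution of the smallest eigenvalue in the Laguerre orthogonal and symplectic ensembles}, arXiv:nlin/0005064.

\bibitem{Gor14} V. Gorin, \emph{From alternating sign matrices to the Gaussian unitary ensemble}, Comm. Math. Phys. 332 (2014).

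\bibitem{Joh03} K. Johansson, \emph{Discrete polynuclear growth and determinantal processes}, Comm. Math. Phys. 242 (2003).

\bibitem{Joh05} K. Johansson, \emph{The arctic circle boundary and the Airy process}, Ann. Probab. 33 (2005).

\bibitem{Li26} Y. Li, \emph{The Colomo--Pronko conjecture for frozen-corner alternating sign matrices}, arXiv:2609.14351.

\bibitem{Liao26} Y. Liao, \emph{The Airy line ensemble at the edge of uniform alternating sign matrices}, arXiv:2609.20603.

\bibitem{LZ26} Y. Liao and J. Zhang, \emph{Arctic edge fluctuations of the domain-wall six-vertex model}, arXiv:2612.09921.

\bibitem{MRR86} W. H. Mills, D. P. Robbins and H. Rumsey, Jr., \emph{Self-complementary totally symmetric plane partitions}, J. Combin. Theory Ser. A 42 (1986).

\bibitem{Oka89} S. Okada, \emph{On the generating functions for certain classes of plane partitions}, J. Combin. Theory Ser. A 51 (1989).

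\bibitem{Ste90} J. R. Stembridge, \emph{Nonintersecting paths, Pfaffians, and plane partitions}, Adv. Math. 83 (1990).

\bibitem{Str06} Yu. G. Stroganov, \emph{Izergin--Korepin determinant at a third root of unity}, Theoret. and Math. Phys. 146 (2006).

\bibitem{TW96} C. A. Tracy and H. Widom, \emph{On orthogonal and symplectic matrix ensembles}, Comm. Math. Phys. 177 (1996).

\bibitem{TW98} C. A. Tracy and H. Widom, \emph{Correlation functions, cluster functions, and spacing distributions for random matrices}, J. Stat. Phys. 92 (1998).

\bibitem{Zei96} D. Zeilberger, \emph{Proof of the alternating sign matrix conjecture}, Electron. J. Combin. 3 (1996), no. 2, R13.

\end{thebibliography}

\end{document}
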